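\documentclass[11pt]{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mD}{\mathbb D}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\ar}{\operatorname{area}}

\begin{document}
\begin{frontmatter}
\title{A characterization of P-stable degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of degree sequences is P-stable if changing two degrees by one increases the number of realizations by at most a polynomial factor. Erdős, Miklós and Soukup proved that the fully graphic regions described by the length $n$ and the degree bounds $c_1\ge c_2$ are P-stable, with perturbation ratio at most $3n^9$. Later work added the degree sum $\Sigma$ to the parameters and found partial converses.

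We give a necessary and sufficient condition for arbitrary families: the logarithm of the slack in the Erdős--Gallai inequalities must have variation $O(\log n)$ along monotone chains. From this we determine all P-stable regions described by $n,\Sigma,c_1,c_2$. For example, a region described by $n,c_1,c_2$ is P-stable if and only if $c_1-c_2\le 2\sqrt{c_2(n-1-c_1)}+O(\log n)$. We also replace the bound $3n^9$ by $O(n^4)$, which is best possible.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In this paper we determine which families of degree sequences are P-stable.

We first fix the notation, which mostly follows \cite{EMS}. Graphs are simple and have vertex set $V=\{1,\dots,n\}$, where $n\ge2$. For $x\in\mathbb Z^n$ let $g(x)$ be the number of graphs with degree vector $x$, and call $x$ \textbf{graphic} if $g(x)>0$. Let $\be_i$ be the $i$th unit vector. The \textbf{perturbation ratio} of a graphic sequence $D=(d_1\ge\dots\ge d_n)$ is
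\[
\partial(D)=\sum_{i<j}g(D-\be_i-\be_j)/g(D).
\]
A family is \textbf{P-stable} if $\partial(D)$ is bounded by a polynomial in the length of $D$ on its graphic members. The notion is due to Jerrum and Sinclair \cite{JS}. All our results hold equally with $D+\be_i+\be_j$ in place of $D-\be_i-\be_j$, by complementation.

For $n>c_1\ge c_2\ge0$ let $\mD(n,c_1,c_2)$ be the set of non-increasing integer sequences of length $n$ with even sum and with entries in $[c_2,c_1]$. Let $\mD(n,\Sigma,c_1,c_2)$ consist of those with sum $\Sigma$. Unions of sets of the first kind are \textbf{very simple regions}, and unions of sets of the second kind are \textbf{simple regions}. A region is \textbf{fully graphic} if all its members are graphic. The following results are closest to ours.

\begin{enumerate}[{\rm (P1)}]
\item (Jerrum, McKay, Sinclair \cite{JMS}) The very simple region given by $(c_1-c_2+1)^2\le4c_2(n-1-c_1)$ is P-stable. The same paper has a version involving $\Sigma$.
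\item (Erdős, Miklós, Soukup \cite{EMS}) The largest fully graphic very simple region $\mD_{\max}$ is P-stable, with $\partial(D)\le3n^9$. It contains the region of (P1). Conversely, under growth conditions on the parameters, a P-stable very simple region becomes fully graphic after a slight shrinking.
\item (Erdős, Lippner, Nevo, Soukup \cite{ELNS}) Fully graphic simple regions are P-stable, with $\partial(D)\le3n^{13}$. If the inequality in (P1) fails by a constant factor, then most values of $\Sigma$ that allow a non-graphic sequence also allow a superpolynomial ratio. See \cite{ELNS2} for bipartite and directed graphs.
\item (Erdős, Miklós \cite{EM}) For $0\le s\le n$ the ratio on $\mD(n,2n+2s,n-2,1)$ is at most $n^{O(1)}\exp(O(\sqrt{s}))$, and no single polynomial serves all P-stable simple regions. Moreover, a growing distance from the non-graphic sequences does not imply P-stability.
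\end{enumerate}

\noindent Further sufficient conditions are given in \cite{GG}. One motivation for this work was that the switch Markov chain mixes rapidly on P-stable families \cite{EGMMSS}; a recent preprint \cite{OAI} obtains rapid mixing for all sequences. The counting question remained: \emph{what is a necessary and sufficient condition for P-stability?}

To state the answer, call a pair $(k,l)$ of non-negative integers with $k+l\le n$ a \textbf{cut}, and define its \textbf{slack} by
\[
\sigma(k,l)=k(n-1-l)-\sum_{i\le k}d_i+\sum_{i>n-l}d_i,\qquad \tau(k,l)=1+\sigma(k,l).
\]
The inequalities $\sigma\ge0$ are a classical form of the Erdős--Gallai inequalities \cite{Koren}. A \textbf{chain} is a sequence of cuts $p_0\le\dots\le p_r$ in the coordinatewise order. For graphic $D$ put
\begin{equation}\label{eq:Lambda}
\Lambda(D)=\max_{p_0\le\dots\le p_r}\ \sum_{i=1}^r\big|\log\tau(p_i)-\log\tau(p_{i-1})\big|.
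\end{equation}
We call the sum the \textbf{variation} of the chain. The maximum is a longest path problem in an acyclic grid, so it can be computed with $O(n^2)$ operations.

Throughout, logarithms are natural, $t_+=\max(t,0)$, and $C$ denotes a positive absolute constant that may change from line to line. We write $X\asymp Y$ for $Y/C\le X\le CY$. Our main result is the following (Theorem \ref{tm:main}).

\begin{theorem*}
Every graphic sequence $D$ of length $n$ satisfies
\[
\log\big(n+\partial(D)\big)\asymp\log n+\Lambda(D).
\]
Hence an arbitrary family is P-stable if and only if $\Lambda(D)=O(\log n)$ on its graphic members.
\end{theorem*}

For regions the condition has a closed form. If $c_1>c_2$, let
\begin{equation}\label{eq:par}
\alpha=\frac{\Sigma-nc_2}{c_1-c_2},\quad \xi=\alpha-c_2,\quad\eta=c_1+1-\alpha,\quad E=\xi\eta-c_2(n-1-c_1).
\end{equation}
The condition of \cite{JMS} involving $\Sigma$ is exactly $E\le0$. If $E>0$, then $\xi,\eta>0$, and we put
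\[
h=h(n,\Sigma,c_1,c_2)=\min\big\{\sqrt E,\ E/\min(\xi,\eta)\big\}.
\]
If $E\le0$ or $c_1=c_2$, we put $h=0$. In Section \ref{sec:regions} we prove the next statement (Theorem \ref{tm:simple} and Corollary \ref{cor:very}).

\begin{theorem*}
A simple region is P-stable if and only if its parameters satisfy $h=O(\log n)$. A very simple region is P-stable if and only if its parameters satisfy
\[
c_1-c_2\le2\sqrt{c_2(n-1-c_1)}+O(\log n).
\]
\end{theorem*}

\noindent Fully graphic regions have $h\le2$ (Remark \ref{rem:fg}), so this contains the P-stability statements of (P1)--(P3). Finally we find the true exponent in (P1) and (P2) (Theorem \ref{tm:four}).

\begin{theorem*}
Every $D\in\mD_{\max}$ satisfies $\partial(D)\le Cn^4$. The exponent $4$ cannot be lowered, even on the region of {\rm(P1)}.
\end{theorem*}

\section{The slack of a degree sequence}\label{sec:slack}

In this section we collect some elementary facts. It is convenient to treat all perturbations together, so for graphic $D$ let
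\[
R(D)=\max\big\{g(D+a+b)/g(D):a,b\in\{\pm\be_1,\dots,\pm\be_n\}\big\}\ge1.
\]
Clearly $\partial(D)\le n^2R(D)$. The theorem in the Appendix of \cite{EMS} gives $R(D)\le2n^6(1+\partial(D))$. Therefore
\begin{equation}\label{eq:R}
\log(n+\partial(D))\asymp\log(nR(D)).
\end{equation}

For $x\in\mathbb Z^n$ and disjoint $S,T\subseteq V$ put
\[
\sigma_x(S,T)=|S|(n-1-|T|)-\sum_{i\in S}x_i+\sum_{i\in T}x_i.
\]
Thus $\sigma(k,l)=\sigma_D(S,T)$ for the first $k$ and the last $l$ vertices, and $\sigma_D(S,T)\ge\sigma(|S|,|T|)$ in general. In every realization of $x$,
\begin{equation}\label{eq:count}
\begin{aligned}
\sigma_x(S,T)={}&\#\{(u,v):u\in S,\ v\notin T,\ u\ne v,\ uv\text{ is a non-edge}\}\\
&+\#\{(u,v):u\in T,\ v\notin S,\ uv\text{ is an edge}\}.
\end{aligned}
\end{equation}
Indeed, if $f$ edges join $S$ and $T$, the two counts are $|S|(n-1-|T|)-\sum_Sx_i+f$ and $\sum_Tx_i-f$. So $1\le\tau\le n^2$ for graphic $D$. Also, passing to the complementary sequence just exchanges $k$ and $l$.

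For cuts $p=(k,l)\le q=(k',l')$ the \textbf{box} $[p,q]$ is the set of cuts between $p$ and $q$, and $\ar(p,q)=(k'-k)(l'-l)$.

\begin{lemma}\label{lm:box}
Let $D$ be graphic, and let $\tau_{\min},\tau_{\max}$ be the extreme values of $\tau$ on $[p,q]$. Let $\lambda$ be the largest variation of a chain in $[p,q]$. Then
\begin{enumerate}[{\rm(1)}]
\item $\tau_{\max}\le\tau(p)+\tau(q)+\ar(p,q)$,
\item $\ar(p,q)\le2(e^\lambda-1)\tau_{\min}$,
\item $\lambda\le8\tau_{\max}/\tau_{\min}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of $\tau$ are
\[
\tau(k,l)-\tau(k-1,l)=n-1-l-d_k,\qquad\tau(k,l)-\tau(k,l-1)=d_{n+1-l}-k.
\]
Hence $\tau$ is convex in each variable, and
\begin{equation}\label{eq:mixed}
\tau(k',l)+\tau(k,l')=\tau(p)+\tau(q)+\ar(p,q).
\end{equation}

(1) By convexity the maximum is attained at a corner. Now use \eqref{eq:mixed} and $\tau>0$.

(2) For $z,z'\in[p,q]$, the variations of the chains $p,z,q$ and $p,z',q$ add up to at least $2|\log\tau(z)-\log\tau(z')|$. So $\tau_{\max}\le e^\lambda\tau_{\min}$. By \eqref{eq:mixed} the area is at most $2(\tau_{\max}-\tau_{\min})$.

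(3) Refining a chain does not decrease its variation, so assume that it has unit steps. The increment of $\tau$ along a step in the first coordinate is affine in the second coordinate. Its absolute value is therefore at most the sum of the corresponding absolute increments on the two parallel sides of the box. On each side $\tau$ is convex, so its total variation there is at most $2\tau_{\max}$. The other coordinate is symmetric, so $\tau$ varies by at most $8\tau_{\max}$ along the chain. Finally, $\log$ is $1/\tau_{\min}$-Lipschitz on the relevant range.
\end{proof}

The next lemma is folklore.

\begin{lemma}\label{lm:transfer}
Let $x\in\mathbb Z^n$, $i\ne j$ and $x'=x-\be_i+\be_j$.
\begin{enumerate}[{\rm(1)}]
\item If $x_i>x_j$, then $g(x)\le g(x')$.
\item If $x_i\ge x_j$, then at most $2g(x')$ realizations of $x$ have a third vertex adjacent to exactly one of $i,j$.
\end{enumerate}
\end{lemma}

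\begin{proof}
Fix the edges avoiding $i$ and $j$, the status of the pair $ij$, the common neighbours of $i$ and $j$, and the set of the $t$ other vertices adjacent to exactly one of them. A non-empty class with $t\ge1$ contains $\binom tp$ realizations of $x$, where $2p-t=x_i-x_j$. The same data give $\binom t{p-1}=\frac p{t-p+1}\binom tp$ realizations of $x'$. The fraction is at least $1/2$ in case (2). In case (1) it is at least $1$, and $t\ge1$ is automatic.
\end{proof}

\section{Small variation implies P-stability}\label{sec:upper}

\begin{theorem}\label{tm:upper}
Every graphic sequence satisfies $R(D)\le n^5e^{288\Lambda(D)}$.
\end{theorem}

We will place the vertices on the real line according to the number of realizations that have a defect at the given vertex. If these positions are widely spread, then $\Lambda$ is large. Comparing such numbers is in the spirit of the hole weights of Jerrum, Sinclair and Vigoda \cite{JSV}.

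We need an exchange inequality of a type familiar from the theory of stable and Lorentzian polynomials \cite{BH}. We prove it by the standard device of pairing half-edges; see for example \cite{McQ}.

\begin{lemma}\label{lm:exchange}
Let $o(z)$ be the number of orientations of a fixed graph with out-degree vector $z$. If $v\notin\{s,u\}$, then
\[
o(z+\be_u)\,o(z+\be_s+\be_v-\be_u)\le2\,o(z+\be_s)\,o(z+\be_v).
\]
\end{lemma}

\begin{proof}
The case $u=s$ is trivial, so let $s,u,v$ be distinct. Both sides count pairs of orientations whose out-degree vectors add up to $2z+\be_s+\be_v$. Group these pairs by the set $H$ of edges on which they disagree, together with the common orientation of the other edges. Within a group, a pair is determined by its first orientation on $H$. The \emph{excess} (out-degree minus in-degree) of this orientation of $H$ is the difference of the two out-degree vectors. Let $\mu(\delta)$ be the number of orientations of $H$ with excess $\delta$. It suffices to prove
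\begin{equation}\label{eq:mu}
\mu(2\be_u-\be_s-\be_v)\le\mu(\be_s-\be_v)+\mu(\be_v-\be_s).
\end{equation}
Assume that the left side is positive, and let $2d$ be the degree of $u$ in $H$.

A \emph{pairing} marks two distinct half-edges $h_1,h_2$ at $u$, one half-edge at $s$ and one at $v$. At every vertex it splits the unmarked half-edges into pairs. An orientation is \emph{compatible} with the pairing if $h_2$ is outgoing and each pair has one incoming and one outgoing member. Count the pairings compatible with a given orientation. At vertices other than $u$, the number of choices is the same for all three excess vectors in \eqref{eq:mu}. At $u$ it is $(d+1)!$ for the left side, and $d\cdot d!<(d+1)!$ for the right side.

Take an orientation with excess $2\be_u-\be_s-\be_v$ and a compatible pairing. Start along $h_1$ and follow the pairs. This directed trail ends in a marked incoming half-edge, so at $s$ or at $v$. Reversing it gives a compatible orientation with excess $\pm(\be_s-\be_v)$. For a fixed pairing this map is injective, and \eqref{eq:mu} follows.
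\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:upper}]
Write $\Lambda=\Lambda(D)$. Let $m=\max\{i:d_i\ge i-1\}$, $A=\{1,\dots,m\}$ and $B=V\setminus A$. Then $d_u\ge m-1\ge d_v$ for $u\in A$ and $v\in B$. Put $\ep_v=-\be_v$ for $v\in A$, and $\ep_v=\be_v$ for $v\in B$.

\begin{lemma}\label{lm:easy}
$g(D-\ep_u-\ep_v)\le n\,g(D)$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
If $u\in A$ and $v\in B$, then $g(D+\be_u-\be_v)\le g(D)$ by Lemma \ref{lm:transfer}(1). If $u,v\in A$, then in each realization $u$ has degree at least $m$, so it has a neighbour $t\in B$. Deleting $ut$ gives a realization of $D+\be_v-\be_t$, and the first case applies. If $u,v\in B$, then $u$ has a non-neighbour $t\in A$, and we add $ut$ instead.
\end{proof}

Fix $s\in V$ and $b\in\{\pm\be_1,\dots,\pm\be_n\}$. The \emph{frame} of a graph consists of its edges inside $A$ and inside $B$. For a frame $F$, let $N_F(v)$ be the number of realizations of $D+\ep_v+b$ with frame $F$. Call $v$ an \emph{exit} of $F$ if one of the following holds:
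\begin{itemize}
\item $b=-\ep_v$;
\item $v\in A$, and $v$ has a non-neighbour in $A\setminus\{v\}$;
\item $v\in B$, and $v$ has a neighbour in $B$.
\end{itemize}

\begin{lemma}\label{lm:exit}
If $N_F(s)>0$, then some exit $v$ of $F$ satisfies $N_F(s)\le e^{144\Lambda}N_F(v)$.
\end{lemma}

\begin{proof}
Let $y_v=\log(N_F(s)/N_F(v))\in\mathbb R\cup\{+\infty\}$. If the lemma fails, there is a real $L>144\Lambda$ such that $y_v>L$ for every exit $v$.

Encode a graph with frame $F$ as an orientation of the complete bipartite graph on $(A,B)$: direct the edges from $B$ to $A$, and the non-edges from $A$ to $B$. Adding $\ep_v$ to the degree vector raises the out-degree of $v$ by one. So $N_F(v)=o(z+\be_v)$ for a vector $z$ that does not depend on $v$.

Choose a realization of $x=D+\ep_s+b$ with frame $F$ uniformly at random. Let $u,v$ be on opposite sides, with $y_u<\infty$ and $v\ne s$. Reversing the arc $u\to v$ is injective, so Lemma \ref{lm:exchange} gives
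\begin{equation}\label{eq:prob}
\Pr(u\to v)\le\frac{o(z+\be_s+\be_v-\be_u)}{o(z+\be_s)}\le2e^{y_u-y_v}.
\end{equation}

For real $t$ let
\[
S_t=\{v\in A:y_v\le t\},\qquad T_t=\{v\in B:y_v\le t\},\qquad p(t)=(|S_t|,|T_t|).
\]
Let $t\in[0,L]$. Then $S_t\cup T_t$ contains $s$ and contains no exit. By \eqref{eq:count}, exactly $\sigma_x(S_t,T_t)$ arcs leave this set. The vector $\ep_s$ contributes $1$ to this slack and $b$ contributes at least $0$, so
\[
\sigma_x(S_t,T_t)\ge\sigma_D(S_t,T_t)+1\ge\tau(p(t)).
\]
For an integer $r\ge1$ put $a_r=\ar(p(t-r),p(t+r))$. If $y_u\le t<y_v$ and $r-1\le y_v-y_u<r$, then $y_u,y_v\in(t-r,t+r)$. There are at most $a_r$ such pairs with $u,v$ on opposite sides. Taking expectations and using \eqref{eq:prob}, we obtain
\[
\tau(p(t))\le2\sum_{r\ge1}e^{1-r}a_r.
\]
Since $2e\sum_{r\ge1}e^{-r/2}<9$, some $r=r(t)$ satisfies $a_r\ge e^{r/2}\tau(p(t))/9$. By Lemma \ref{lm:box}(2), the box $[p(t-r),p(t+r)]$ contains a chain with variation at least
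\[
\log\big(1+e^{r/2}/18\big)\ge\tfrac1{18}\log\big(1+e^{r/2}\big)\ge r/36.
\]

The open intervals $(t-r(t),t+r(t))$ cover $[0,L]$. A minimal finite subcover splits into two families of pairwise disjoint intervals, and in one of them the radii add up to at least $L/4$. As $p(t)$ is monotone, the chains belonging to this family can be concatenated. Thus $\Lambda\ge L/144$, a contradiction.
\end{proof}

Suppose that $v$ is an exit because of a non-edge $vt$ in $A$ or an edge $vt$ in $B$. Flipping this pair turns a realization of $D+\ep_v+b$ into a realization of $D-\ep_t+b$, injectively for fixed $v,t$. If $b=-\ep_v$, then $D+\ep_v+b=D$. Summing Lemma \ref{lm:exit} over all frames therefore gives
\[
g(D+\ep_s+b)\le n^2e^{144\Lambda}\max\Big\{g(D),\ \max_tg(D-\ep_t+b)\Big\}.
\]
Every signed unit vector has the form $\pm\ep_v$. Applying the last inequality at most twice, and then Lemma \ref{lm:easy}, proves the theorem.
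\end{proof}

\section{Large variation excludes P-stability}\label{sec:lower}

In this section $D$ is graphic and $\kappa=2^{15}$. We first describe a structure that forces $R(D)$ to be large. Then we find this structure in every sequence with large $\Lambda$.

\subsection{Ladders}

\begin{definition}
Let $p_0\le\dots\le p_{r+1}$ be a chain, with $r\ge1$ and $p_i=(k_i,l_i)$. Step $i$ leads from $p_i$ to $p_{i+1}$. Label the steps $0,\dots,r$ alternately \emph{high} and \emph{low}, starting with either label. The \emph{width} of step $i$ is $x_i=k_{i+1}-k_i$ if the step is high, and $x_i=l_{i+1}-l_i$ if it is low. The labelled chain is a \textbf{ladder} if
\[
\rho_i:=\frac{x_{i-1}x_i}{\tau(p_i)}\ge\kappa\qquad(1\le i\le r).
\]
Its \textbf{weight} is $\sum_i\log\rho_i$. Let $\Gamma(D)$ be the largest weight of a ladder, or $0$ if there is none.
\end{definition}

\begin{theorem}\label{tm:ladder}
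$\Gamma(D)\le4\log(4nR(D))$.
\end{theorem}

\begin{proof}
Fix a ladder and write $\tau_i=\tau(p_i)$. Let $X_i$ be the set of vertices in $(k_i,k_{i+1}]$ if step $i$ is high, and in $(n-l_{i+1},n-l_i]$ if it is low. These sets are pairwise disjoint, and $|X_i|=x_i$. In any graph, call a pair between $X_{i-1}$ and $X_i$ \emph{exceptional} if it is a non-edge and step $i-1$ is high, or it is an edge and step $i-1$ is low.

Let $G$ realize $D$. By \eqref{eq:count}, fewer than $\tau_i$ pairs between $X_{i-1}$ and $X_i$ are exceptional. Call $v\in X_i$ \emph{good} if it forms at most $4\tau_i/x_i$ exceptional pairs with $X_{i-1}$, and at most $4\tau_{i+1}/x_i$ with $X_{i+1}$. (For $i=0$ and $i=r$ there is only one condition.) At least half of each $X_i$ is good, and $4\tau_{i+1}/x_i\le x_{i+1}/4$. So there are at least $\prod_{i=0}^r(x_i/4)$ sequences of good vertices $v_i\in X_i$ in which no pair $v_{i-1}v_i$ is exceptional.

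Such a sequence is a path that alternates between edges and non-edges. Flipping its pairs gives a realization $G'$ of $D\pm\be_{v_0}\pm\be_{v_r}$, where the signs depend only on the ladder. Over all choices of $G$, at most $x_0x_rR(D)g(D)$ graphs $G'$ arise.

The graph $G'$ determines $v_0$ and $v_r$, and $G'$ together with the path determines $G$. In $G'$ all pairs of the path are exceptional, and each $v_i$ has gained one exceptional pair towards each neighbouring set. Following the path from $v_0$, we see that at most $\prod_{i=1}^r(1+4\tau_i/x_{i-1})$ paths lead to a given $G'$. Following it from $v_r$ gives the bound $\prod_{i=1}^r(1+4\tau_i/x_i)$. We take the geometric mean of the two bounds. Since
\[
\Big(1+\frac{4\tau_i}{x_{i-1}}\Big)\Big(1+\frac{4\tau_i}{x_i}\Big)\le1+8\tau_i+\frac{16\tau_i}{\rho_i}\le10\tau_i,
\]
double counting gives $\prod_{i=0}^r(x_i/4)\le x_0x_rR(D)\prod_{i=1}^r\sqrt{10\tau_i}$. This rearranges to
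\[
\prod_{i=1}^r\sqrt{\rho_i/160}\le4\sqrt{x_0x_r}\,R(D)\le4nR(D).
\]
Finally, $\rho_i/160\ge\sqrt{\rho_i}$ because $\kappa>160^2$.
\end{proof}

\subsection{How to obtain a ladder from a chain}

\begin{theorem}\label{tm:extract}
$\Lambda(D)\le C(\Gamma(D)+\log n)$.
\end{theorem}

\begin{proof}
Let $\nu=\log(2\kappa^2)$. The \emph{score} of a chain is its variation minus $\nu$ times its number of steps. Let $\Psi\ge0$ be the largest score.

\smallskip\noindent\textbf{Step 1.} \emph{We have $\Lambda(D)\le C(1+\Psi)$.}

Take a chain with unit steps and variation $\Lambda(D)$, and let $q_0$ be its first point. Given $q_{j-1}$, let $q_j$ be the first later point for which the value $o_j$ of $\log(\tau_{\max}/\tau_{\min})$ on $[q_{j-1},q_j]$ is at least $8\nu$. Let $q_J$ be the last point so defined.

By Lemma \ref{lm:box}(3), the variation from $q_{j-1}$ to the predecessor of $q_j$ is at most $8e^{8\nu}$. The same bound holds for the part after $q_J$. The step into $q_j$ contributes at most $o_j$. Hence $\Lambda(D)\le C(1+\sum_jo_j)$.

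Choose $z_j\in[q_{j-1},q_j]$ with $|\log\tau(z_j)-\log\tau(q_{j-1})|\ge o_j/2$. The chain $q_0,z_1,q_1,\dots,z_J,q_J$ has score at least $\sum_j(o_j/2-2\nu)\ge\sum_jo_j/4$. This proves Step 1.

\smallskip\noindent\textbf{Step 2.} \emph{We pass to a chain of large boxes.}

Take a chain with score $\Psi$ and as few points as possible. Along it $\tau$ goes alternately strictly up and down, since deleting an inner point that is not a strict local extremum would raise the score. Moreover, every step changes $\log\tau$ by more than $\nu$. Otherwise we could shorten the chain without lowering the score: for a first or last step we delete the end of the chain, and for any other step we delete both of its points.

Let $y_0,\dots,y_s$ be the local minima of $\tau$ along the chain, including those at its ends. Let $M_i$ be the value of $\tau$ at the local maximum between $y_{i-1}$ and $y_i$, and write $y_i-y_{i-1}=(a_i,b_i)$. By Lemma \ref{lm:box}(1),
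\begin{equation}\label{eq:big}
a_ib_i\ge M_i-\tau(y_{i-1})-\tau(y_i)\ge M_i/2\ge\kappa^2\max\{\tau(y_{i-1}),\tau(y_i)\}.
\end{equation}
For $1\le i<s$ put
\[
\gamma_i=\log\frac{\sqrt{a_ib_ia_{i+1}b_{i+1}}}{\tau(y_i)}\ge2\log\kappa.
\]
By \eqref{eq:big}, the two steps at $y_i$ contribute at most $2\gamma_i$ to the score. There are at most four other steps, each contributing at most $2\log n$. Thus
\[
\Psi\le2\sum_i\gamma_i+8\log n.
\]

\smallskip\noindent\textbf{Step 3.} \emph{We have $\sum_i\gamma_i\le4\Gamma(D)$.}

We may assume $s\ge2$. Put $\theta_i=\frac12\log(a_i/b_i)$, so that
\begin{equation}\label{eq:theta}
a_ib_j=\sqrt{a_ib_ia_jb_j}\;e^{\theta_i-\theta_j}.
\end{equation}
Call $i$ \emph{balanced} if $|\theta_i-\theta_{i+1}|\le\gamma_i/2$. For such $i$, both $a_ib_{i+1}$ and $b_ia_{i+1}$ are at least $e^{\gamma_i/2}\tau(y_i)$. So, if there are balanced indices, the points $y_i$ with balanced $i$ form a ladder together with $y_0$ and $y_s$, under either labelling. Hence the balanced $\gamma_i$ add up to at most $2\Gamma(D)$.

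For the other indices, choose $1=j_0<j_1<\dots<j_r=s$ so that $\theta$ is alternately non-increasing and non-decreasing on the intervals $[j_{t-1},j_t]$. Let $i_t$ be whichever of $j_{t-1}$ and $j_t-1$ gives the smaller value of $\tau(y_{i_t})$. Consider the chain $y_0,y_{i_1},\dots,y_{i_r},y_s$. The box of its step $t$ contains $[y_{j_t-1},y_{j_t}]$. Label this step high if $j_t$ is the top of a monotone run of $\theta$, and low if it is the bottom. By \eqref{eq:big} and \eqref{eq:theta},
\[
\rho_t\ge\kappa^2\exp|\theta_{j_t}-\theta_{j_{t-1}}|.
\]
So this chain is a ladder with weight at least $\sum_i|\theta_i-\theta_{i+1}|$. Hence the unbalanced $\gamma_i$ also add up to at most $2\Gamma(D)$.

The three steps together prove the theorem.
\end{proof}

\subsection{The characterization}

Theorems \ref{tm:upper}, \ref{tm:ladder} and \ref{tm:extract}, together with \eqref{eq:R}, give the main result.

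\begin{theorem}\label{tm:main}
Every graphic sequence $D$ of length $n$ satisfies
\[
\log(n+\partial(D))\asymp\log n+\Lambda(D)\asymp\log n+\Gamma(D).
\]
In particular, a family is P-stable if and only if $\Lambda(D)=O(\log n)$ on its graphic members.
\end{theorem}

Recall that $D'$ \emph{dominates} $D$ if the two sequences have the same length and sum, and each partial sum of $D'$ is at least the corresponding partial sum of $D$.

\begin{corollary}
The sequences dominated by graphic members of a P-stable family again form a P-stable family.
\end{corollary}

\begin{proof}
If $D'$ dominates $D$, then no cut has larger slack for $D'$ than for $D$. So every ladder of $D$ is a ladder of $D'$ with at least the same weight.
\end{proof}

\section{P-stable simple and very simple regions}\label{sec:regions}

Besides \eqref{eq:par} we use the notation
\[
\bar c_1=n-1-c_1,\qquad P=c_2\bar c_1,\qquad w=c_1-c_2+1,\qquad\beta=n-\alpha.
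\]
Thus $n=c_2+\bar c_1+w$, $\eta=\beta-\bar c_1$ and $\xi+\eta=w$. Complementation exchanges $c_2$ with $\bar c_1$, $\alpha$ with $\beta$, $\xi$ with $\eta$, and high steps with low steps. It preserves $E$, $h$, $R$ and $\Gamma$.

For a cut $(k,l)$ write $k'=k-c_2$ and $l'=l-\bar c_1$. Every $D\in\mD(n,c_1,c_2)$ satisfies
\begin{equation}\label{eq:env0}
\sigma(k,l)\ge k(n-1-l)-kc_1+lc_2=P-k'l'.
\end{equation}
If $c_1>c_2$ and the sum is $\Sigma$, we also have $\sum_{i\le k}d_i\le\Sigma-(n-k)c_2=kc_1-(w-1)(k-\alpha)$. Therefore
\begin{equation}\label{eq:env}
\sigma(k,l)\ge P-k'l'+(w-1)(k-\alpha)_+.
\end{equation}
A non-empty set $\mD(n,\Sigma,c_1,c_2)$ always has a graphic member, namely its almost regular sequence.

\begin{theorem}\label{tm:simple}
If $\mD(n,\Sigma,c_1,c_2)$ is not empty, then the maximum over its graphic members satisfies
\[
\max_D\log(n+\partial(D))\asymp\log n+h(n,\Sigma,c_1,c_2).
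\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $p_0,\dots,p_{r+1}$ be a ladder of a graphic member. Its weight is at most $2\sum_i\log x_i$. By Theorem \ref{tm:main} it suffices to bound this sum by $C(\log n+h)$. We may assume $r\ge7$.

By \eqref{eq:count} we have $\sigma(k,l)\ge l(c_2-k)$. Suppose $k_3\le c_2$. For one $i\in\{1,2\}$, step $i-1$ is low and step $i$ is high. Then $x_{i-1}x_i\le l_i(c_2-k_i)<\tau(p_i)$, which is impossible. So $k_3>c_2$, and symmetrically $l_3>\bar c_1$. In particular $w\ge2$, that is, $c_1>c_2$.

Call $i$ \emph{inner} if $4\le i\le r-2$ and step $i-1$ is high. At an inner index we have $k'_i,l'_i\ge1$ and $x_{i-1}\le k'_i$. If $\xi\le0$, then \eqref{eq:env} gives $\sigma(p_i)\ge k'_i(w-1-l'_i)$, while $x_i\le n-k_i-l_i\le w-1-l'_i$. This contradicts $\rho_i\ge\kappa$. So $\xi>0$, and symmetrically $\eta>0$. Since $k_{r+1}+l_{r+1}\le\alpha+\beta$, we may assume by symmetry that $l_{r+1}\le\beta$.

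Fix an inner index $i$, drop it from the notation of the cut, and put $u=\alpha-k$ and $v=\beta-l$. Steps $i$ and $i+2$ are low, so $x_i\le v-1$. We apply \eqref{eq:env} in two cases.

\smallskip\noindent\textbf{Case 1.} $u\ge0$. Then $\sigma+E\ge\xi\eta-k'l'=\xi v+ul'=u\eta+k'v$.

\smallskip\noindent\textbf{Case 2.} $u<0$. Then $k'=\xi+|u|$, and $\sigma+E\ge k'v+|u|(\xi-1)\ge k'(v-1)$.

\smallskip\noindent In both cases $\sigma+E$ is at least each of $k'(v-1)$, $\xi(v-1)$ and $u\eta$. Hence $\kappa\tau\le x_{i-1}x_i\le\sigma+E$, which forces $0\le\sigma<E$. We conclude that at every inner index
\begin{equation}\label{eq:inner}
k'(v-1)\le2E,\qquad v-1\le2E/\xi,\qquad u\le2E/\eta.
\end{equation}

Let $i_1<\dots<i_s$ be the inner indices, and put $a_j=x_{i_j-1}$ and $b_j=x_{i_j}$. These are the widths of all but at most seven steps. At the index $i_j$ we have $a_1+\dots+a_j\le k'$ and $b_j+\dots+b_s\le v-1$. So
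\[
(a_1+\dots+a_j)(b_j+\dots+b_s)\le2E.
\]
As all widths are at least $1$, this gives
\[
\sum_jj^2b_j=\sum_j(2j-1)(b_j+\dots+b_s)\le4Es.
\]
By the inequality of arithmetic and geometric means, $\prod_jb_j\le(4E)^s/(s!)^2\le e^{4\sqrt E}$. Reversing the order gives the same bound for $\prod_ja_j$. Thus $\sum_j\log(a_jb_j)\le8\sqrt E$.

On the other hand, at the index $i_1$ we have $\sum_jb_j\le v-1$ and $a_2+\dots+a_s\le n-k-l=u+v$. So \eqref{eq:inner} gives $\sum_j\log(a_jb_j)\le\log n+6E/\min(\xi,\eta)+1$. The smaller of the two bounds is at most $C(\log n+h)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
As in \cite{JMS,EMS,ELNS,EM}, we plant a half graph inside a split graph. We may assume $h\ge20$ and, by symmetry, $\xi\le\eta$. Then $h\le\sqrt E\le\eta$. Put
\[
r=\lfloor h/10\rfloor,\qquad k=\lceil\alpha\rceil=\alpha+t,\qquad l=n-k-2r,\qquad f=\frac\Sigma2-\binom k2-2rk-r^2.
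\]
We have $k>c_2$ and $l\ge c_1+1-k-2r=\eta-t-2r\ge1$. Substituting $\Sigma=\alpha c_1+\beta c_2$ gives
\begin{align}
2(f-lc_2)&=E-2t\xi+t(1-t)-4r(\xi+t)-2r^2\ge E-6r\xi-6r^2\ge0,\label{eq:f1}\\
2\big(k(c_1+1-k-2r)-f\big)&=E+t(2\eta-1-t)+2r^2\ge0.\label{eq:f2}
\end{align}
In particular $0\le f\le kl$.

Let $H_r$ consist of a clique $u_1,\dots,u_r$, an independent set $v_1,\dots,v_r$, and the edges $u_iv_j$ with $i\le j$. It has $r^2$ edges. It is the only realization of its degree vector: the degrees force the neighbourhoods of $u_1$ and $v_1$, and we can delete these two vertices and use induction.

Take a clique $K$ of size $k$, join it completely to $H_r$, and add an independent set $I$ of size $l$. Place $f$ edges between $K$ and $I$ so that on each side the degrees differ by at most one. (Let the vertices of $K$ take consecutive segments of $I$ in cyclic order.) The resulting graph has $\Sigma/2$ edges. By \eqref{eq:f1} and \eqref{eq:f2}, all its degrees lie in $[c_2,c_1]$. Let $D$ be its degree sequence.

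We have $\sigma_D(K,I)=0$. By \eqref{eq:count}, every realization of $D$ therefore induces $H_r$ on the remaining $2r$ vertices. For any $1=i_0<\dots<i_q=r$, add the edges $u_{i_j}v_{i_{j-1}}$ for $1\le j\le q$, and delete the edges $u_{i_j}v_{i_j}$ for $1\le j<q$. This gives a realization of $D+\be_{v_1}+\be_{u_r}$, and different choices give different graphs. Hence $R(D)\ge2^{r-2}$, and \eqref{eq:R} finishes the proof.
\end{proof}

\begin{remark}\label{rem:fg}
A fully graphic set $\mD(n,\Sigma,c_1,c_2)$ has $h\le2$. Indeed, let $E>0$ and $k=\lceil\alpha\rceil=\alpha+t$. The set has a member whose last $n-k$ entries equal $c_2$. For this member $0\le\sigma(k,n-k)=-E+2t\xi-t(1-t)$. So $E\le2\xi$, and symmetrically $E\le2\eta$.
\end{remark}

\begin{corollary}\label{cor:very}
If $\mD(n,c_1,c_2)$ is not empty, then the maximum over its graphic members satisfies
\[
\max_D\log(n+\partial(D))\asymp\log n+\Big(c_1-c_2-2\sqrt{c_2(n-1-c_1)}\Big)_+.
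\]
\end{corollary}

\begin{proof}
The case $c_1=c_2$ is immediate, so let $c_1>c_2$. If $E>0$ and $\mu=\min(\xi,\eta)$, then
\[
h\le E/\mu=w-\mu-P/\mu\le w-2\sqrt P.
\]
Conversely, assume $w>2\sqrt P$. Since $1\le c_2+w/2\le n-1$, there is an even $\Sigma\in[nc_2,nc_1]$ with $|\xi-w/2|\le1$. Then $E\ge w^2/4-P-1$. When $E>0$, both $\mu$ and $\sqrt E$ are at most $w/2$. So in any case $h\ge2E/w\ge(w-2\sqrt P)/2-1$. Now apply Theorem \ref{tm:simple}.
\end{proof}

\section{The growth rate in fully graphic very simple regions}\label{sec:four}

We keep the notation $\bar c_1$, $P$, $w$. If $\mD(n,c_1,c_2)$ is fully graphic, then
\begin{equation}\label{eq:fg}
w^2\le4P+5.
\end{equation}
This is trivial for $w=1$. Otherwise let $k=c_2+\lfloor w/2\rfloor<n$. Take $k$ entries $c_1$ and $n-k$ entries $c_2$, and raise one of the latter by one if the sum is odd. This sequence is graphic, so $0\le\sigma(k,n-k)\le P-\lfloor w^2/4\rfloor+1$, which gives \eqref{eq:fg}.

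\begin{theorem}\label{tm:four}
If \eqref{eq:fg} holds, then $\partial(D)\le Cn^4$ for every graphic $D\in\mD(n,c_1,c_2)$. In particular this bound holds on $\mD_{\max}$. For every $n$ divisible by $4$ with $n\ge8$, the region of {\rm(P1)} contains a graphic sequence of length $n$ with $\partial(D)\ge n^4/C$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let $n=4q$, $c_1=3q-1$ and $c_2=q$, so that $w^2=4P$. Let $D$ consist of $2q$ entries $c_1$ and $2q$ entries $c_2$. Its realizations consist of a clique $A$, an independent set $B$, and a $q$-regular bipartite graph between them. For distinct $i,j\in A$, choose distinct $y,y'\in B$ adjacent to $i$ and $j$ respectively. Replace $iy$ and $jy'$ by $yy'$. There are at least $q(q-1)$ choices, and each resulting graph arises at most twice, because $yy'$ is its only edge inside $B$. So $\partial(D)\ge\binom{2q}2\binom q2$.
\end{proof}

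\begin{proof}[Proof of the upper bound]
The proofs of (P1) and (P2) find one short alternating trail in each perturbed graph. We grow a clique and an independent set in a similar way, but we produce many trails.

We may assume that $n$ is large. We show that $g(D+\be_i+\be_j)$ and $g(D-\be_i-\be_j)$ are at most $Cn^2g(D)$ for $i\ne j$. This statement is invariant under complementation, so let $c_2\le\bar c_1$. Put $W=\sqrt{4P+5}\ge w$. If $c_2=0$, then $c_1\le1$. If $c_2\ge1$, then $W\le3\sqrt P\le3\bar c_1$. In both cases $\bar c_1\ge n/5$.

In a realization of $D-\be_i-\be_j$, each of $i,j$ has at least $\bar c_1$ non-neighbours outside $\{i,j\}$. Adding one such edge at $i$ and one at $j$ shows that
\[
\bar c_1^{\,2}\,g(D-\be_i-\be_j)\le\sum_{y,y'\in V}g(D+\be_y+\be_{y'}).
\]
So it is enough to bound $g(D+\be_i+\be_j)$, now allowing $i=j$.

Let $\mathcal T_{ij}$ be the set of realizations of $D+\be_i+\be_j$ in which $i$ and $j$ have the same open neighbourhood. At most $g(D)$ realizations contain the edge $ij$. So for $i\ne j$ and $d_i\ge d_j$, Lemma \ref{lm:transfer}(2) gives
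\[
g(D+\be_i+\be_j)\le g(D)+|\mathcal T_{ij}|+2|\mathcal T_{jj}|.
\]
It remains to prove that $|\mathcal T_{ij}|\le Cn^2g(D)$ for all $i,j$.

If $c_1\le1$, then $\mathcal T_{ij}$ is empty for $i\ne j$. For $i=j$ we replace two edges $ix,ix'$ by $xx'$, and this map is at most $n^2$-to-one. So assume $c_2\ge1$. Then
\[
2c_2\le W,\qquad c_1\le\tfrac32W,\qquad\tfrac45n\le W^2\le9c_2n.
\]

Fix $G\in\mathcal T_{ij}$, and let $X$ be the neighbourhood of $i$, so $c_2+1\le|X|\le c_1+2$. We place vertices into two disjoint sets $K$ and $Y$ in rounds.
\begin{itemize}
\item In the first round put $X$ into $K$, and put $i,j$ into $Y$. Also put into $Y$ every other vertex outside $X$ that has at least $\max(2,|X|/2)$ non-neighbours in $X$.
\item In each later round, an unplaced vertex with at least $W/100$ neighbours in the previous $Y$ is put into $K$. Any other unplaced vertex with at least $W/100$ non-neighbours in the previous $K$ is put into $Y$.
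\end{itemize}
The \emph{predecessors} of a vertex outside $X\cup\{i,j\}$ are the neighbours or non-neighbours that caused its placement. They are different from $i$ and $j$.

A vertex that is unplaced after the first round has at least $|X|/2$ neighbours in $X$. So there are at most $2c_1\le3W$ such vertices. Hence one of the next $300$ rounds places at most $W/100$ vertices, and we stop after the first such round.

\begin{lemma}\label{lm:close}
At the end, $Y$ contains an edge or $K$ contains a non-edge.
\end{lemma}

\begin{proof}
Suppose not, and let $z\le3W$ be the number of unplaced vertices. Each of them has at most $W/50$ neighbours in $Y$ and at most $W/50$ non-neighbours in $K$. With $x=D+\be_i+\be_j$, formula \eqref{eq:count} gives $\sigma_x(K,Y)\le zW/25$.

On the other hand, $k'=|K|-c_2$ is positive, and $l'=|Y|-\bar c_1$ satisfies $k'+l'=w-z\le W-z$. So $k'l'\le(W-z)_+^2/4$. By \eqref{eq:env0},
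\[
\sigma_x(K,Y)\ge P-k'l'+2>\frac{W^2-(W-z)_+^2}4\ge\frac{W\min(z,W)}4\ge\frac{zW}{12},
\]
a contradiction.
\end{proof}

Let $vv'$ be an edge in $Y$ or a non-edge in $K$. It avoids $i$ and $j$. Starting from $v$, repeatedly move to a uniformly random unused predecessor until $X$ is reached, and then move to $i$. Then do the same from $v'$, ending at $j$. Here $v$ and $v'$ count as used from the start.

The two paths have bounded length. So every random move has at least $W/200$ choices, except for the moves from first-round vertices of $Y$. There are at most two of those. When one is made, at most one vertex of $X$ has been used, so it has at least $\max(1,c_2/4)$ choices.

We obtain an alternating trail from $i$ to $j$ that begins and ends with an edge. If it has $t$ non-edges, then it has $2t$ distinct inner vertices. Flipping it gives a realization $H$ of $D$. The trail, and hence $G$, is determined by $H$ and a list of $t$ oriented edges of $H$. Let $\Sigma$ be the sum of $D$, and suppose that each trail with $t$ non-edges is chosen with probability at most $\pi_t$, for every $G$. Then
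\begin{equation}\label{eq:cong}
|\mathcal T_{ij}|\le g(D)\sum_t\Sigma^t\pi_t.
\end{equation}

\smallskip\noindent\textbf{Case 1.} $\Sigma\le32W^2$. For each $G$ fix one pair $vv'$ given by Lemma \ref{lm:close}. There are $2t-2$ random moves and $t$ is bounded, so we may take $\pi_t=C(W/c_2)^2W^{2-2t}$. The sum in \eqref{eq:cong} is at most $CW^4/c_2^2\le Cn^2$.

\smallskip\noindent\textbf{Case 2.} $\Sigma>32W^2$. After the first round, all but at most $(3c_1+2)c_1\le8W^2$ edges of $G$ lie inside $Y$. Choose $vv'$ uniformly from these at least $\Sigma/4$ edges. Then always $t=2$, and we may take $\pi_2=4/\Sigma$. The sum in \eqref{eq:cong} is at most $4\Sigma\le4n^2$.
\end{proof}

\section{The growth rate in fully graphic simple regions}

Theorem \ref{tm:main} decides whether a polynomial bound exists, but its implied constants are far apart, so it does not give the degree of the polynomial. Theorem \ref{tm:four} finds this degree for $\mD_{\max}$. We have not found it for the larger region in (P3), where it lies between $4$ and $13$.

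\begin{problem}
What is the smallest $a$ such that $\partial(D)=O(n^a)$ on the largest fully graphic simple region?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BH} P. Brändén, J. Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.
\bibitem{EGMMSS} P. L. Erdős, C. Greenhill, T. R. Mezei, I. Miklós, D. Soltész, L. Soukup, The mixing time of switch Markov chains: a unified approach, \emph{European J. Combin.} 99 (2022), 103421.
\bibitem{ELNS} P. L. Erdős, G. Lippner, N. Nevo, L. Soukup, Any fully graphic region of degree sequences can be sampled rapidly, arXiv:2511.13564.
\bibitem{ELNS2} P. L. Erdős, G. Lippner, N. Nevo, L. Soukup, P-stable degree sequence regions for bipartite and directed graphs, arXiv:2610.35777.
\bibitem{EM} P. L. Erdős, I. Miklós, P-stability outside fully graphic regions, arXiv:2612.30281.
\bibitem{EMS} P. L. Erdős, I. Miklós, L. Soukup, Fully graphic degree sequences and P-stable degree sequences, \emph{Adv. in Appl. Math.} 163 (2025), 102805; arXiv:2405.12013.
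\bibitem{GG} P. Gao, C. Greenhill, Mixing time of the switch Markov chain and stable degree sequences, \emph{Discrete Appl. Math.} 291 (2021), 143--162.
\bibitem{JMS} M. Jerrum, B. D. McKay, A. Sinclair, When is a graphical sequence stable?, in: \emph{Random Graphs, Vol. 2}, Wiley, 1992, 101--115.
\bibitem{JS} M. Jerrum, A. Sinclair, Fast uniform generation of regular graphs, \emph{Theoret. Comput. Sci.} 73 (1990), 91--100.
\bibitem{JSV} M. Jerrum, A. Sinclair, E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, \emph{J. ACM} 51 (2004), 671--697.
\bibitem{Koren} M. Koren, Extreme degree sequences of simple graphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 213--224.
\bibitem{McQ} C. McQuillan, Approximating Holant problems by winding, arXiv:1301.2880.
\bibitem{OAI} OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, preprint (2026), \texttt{github.com/openai/math}.
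\end{thebibliography}
\end{document}
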